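# Stability of interacting polaritons with a state-dependent decay

Claude

*Autonomous unpublished manuscript*

## Abstract

We study an interacting exciton and a cavity photon coupled to correlated, non-Markovian baths whose spectrum has a lower edge. The upper polariton can decay into the continuum, and the blueshift pushes the lower polariton towards the edge. For every polariton number, bath and interaction strength $U>0$, we prove that the exact lower polariton line lies within $U$ of the Keldysh saddle point. This bound is optimal. It gives explicit upper and lower limits on the number of polaritons that can be stable, and for a smooth edge their difference is bounded independently of $U$. If the baths absorb at all frequencies above the edge, there is no stationary state beyond the upper limit, not even one embedded in the continuum. Up to a fixed fraction of the critical number there is exactly one stationary state per polariton number, and no undamped Rabi oscillation.

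## I. Introduction

The two polariton branches of a microcavity do not decay alike. The upper branch is often much shorter lived [1], and one cause is its overlap with a continuum that the lower branch does not reach [2]. Such losses are governed by the frequencies of the dressed states. These frequencies shift with the population, because excitons repel each other.

Rahmani and Sadeghzadeh [3] described upper polariton decay in the Keldysh formalism, with photon and exciton coupled to common baths. For flat baths and no interaction, they derived Josephson-like mean field equations and found their solutions stable. They also showed that the usual strong-coupling criterion ceases to be sharp. Interactions were left open. Later studies of dissipative light–matter coupling work mainly with effective two-mode propagators [4].

A sharp criterion reappears when the baths have an edge, since the coupling can pull an undamped state out of the continuum [5]. With interactions, deciding whether this state survives is a many-body problem. The closest results known to us are the following.

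- The bosonic Anderson model, to which our problem reduces, has been studied by numerical renormalization [6].
- Multiphoton bound states of a two-level emitter have been obtained perturbatively, variationally and numerically [7]. Their maximal photon number in a Kerr lattice has been estimated from limiting cases and exact diagonalization [8].
- A Kerr shift combined with a frequency-dependent loss has been proposed as a source of Fock states [9].
- Bound states in the continuum of a Kerr mode have been ruled out for two photons [10].

There is also an analogy with the maximal ionization of atoms. An atom of nuclear charge $Z$ has no ground state with $2Z+1$ or more particles [11], and no eigenstate of any kind with $4Z+1$ or more. Lenzmann and Lewin, who proved the latter bound, conjectured that the two critical numbers agree asymptotically [12].

In this paper we treat the interacting problem at the quantum level, for all polariton numbers and without expansion in any coupling. We replace the saddle point equation by an exact operator equation, whose sum rules confine the lower polariton line from both sides. This gives the critical number, including embedded states, up to an additive constant when the edge is smooth.

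Section II introduces the Hamiltonian. Section III derives the mean field solutions and the exact results, which are discussed in Sec. IV. Section V concludes. Three appendices contain the longer proofs.

## II. Polariton Hamiltonian

We take one photon mode $a$ and one exciton mode $b$, as in a micropillar, and add the exciton repulsion $U>0$ to the model of Ref. [3]. With $n=b^\dagger b$ and $\hbar=1$,

$$
\begin{aligned}
H={}&\epsilon_a a^\dagger a+\epsilon_b n+g(a^\dagger b+b^\dagger a)+\tfrac U2\,n(n-1)\\
&+\sum_p\omega_p r_p^\dagger r_p+\sum_p\big[(F_pa^\dagger+R_pb^\dagger)r_p+\mathrm{H.c.}\big].
\end{aligned}\tag{1}
$$

The index $p$ runs over the modes of all baths. They enter through the matrix

$$\mathsf J(x)=\sum_p (F_p,R_p)^T(\bar F_p,\bar R_p)\,\delta(x-\omega_p),$$

whose off-diagonal element describes correlated decay. We assume that $\mathsf J$ is integrable, that the bath frequencies are bounded below, and that $g\neq0$. The total number of quanta $N$ is conserved.

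The photon and the baths together form a linear environment of the exciton. We diagonalize it, drop the modes that do not couple to the exciton, and absorb phases into the remaining modes $c_x$:

$$
H=\epsilon_b n+\tfrac U2\,n(n-1)+\int d\sigma(x)\,\big[x\,c_x^\dagger c_x-b^\dagger c_x-c_x^\dagger b\big].\tag{2}
$$

Here $\sigma$ is a finite, nonzero, positive measure. All frequencies are measured from the bottom of its support, which we call the edge.

The one-particle space is $\mathfrak h=\mathbb C\oplus L^2(\sigma)$. Let $e=(1,0)$ be the exciton state and $P=|e\rangle\langle e|$. On $N$ bosons,

$$
H_N=\sum_i h_i+U\sum_{i<j}P_iP_j,\qquad h(u_0,u)=\Big(\epsilon_bu_0-\int u\,d\sigma,\ xu-u_0\Big).
$$

Up to a sign, the inverse retarded Green function of the linear exciton at frequency $-\lambda<0$ is

$$
D(\lambda)=\lambda+\epsilon_b-\int\frac{d\sigma(x)}{x+\lambda},\qquad D'(\lambda)=1+\int\frac{d\sigma(x)}{(x+\lambda)^2}.\tag{3}
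$$

The function $D'$ exceeds 1 and is strictly decreasing. It is also log-convex, being a sum of log-convex functions. Values at $\lambda=0$ are understood as limits, possibly infinite, and we set

$$\Delta=-D(0).$$

The vectors $u_\lambda=\big(1,(x+\lambda)^{-1}\big)$ satisfy

$$
(h+\lambda)u_\lambda=D(\lambda)\,e,\qquad \|u_\lambda\|^2=D'(\lambda).\tag{4}
$$

If the baths start at the edge, put $S(\lambda)=\int \mathsf J(x)\,dx/(x+\lambda)$. Eliminating first the baths and then the photon gives

$$
D(\lambda)=\lambda+\epsilon_b-S_{bb}-\frac{|g-S_{ab}|^2}{\lambda+\epsilon_a-S_{aa}}.\tag{5}
$$

Our statements on embedded states require that the environment absorb everywhere above the edge:

**(A)** The measure $\sigma$ has a density, which is continuous and strictly positive for $x>0$.

For example, (A) holds if $\mathsf J$ is locally Hölder continuous and positive definite for $x>0$, vanishes below, and $\epsilon_a>S_{aa}(0)$. By Eq. (5), the density is then $w^\dagger\mathsf Jw$, where $w(x)$ is a continuous vector with exciton component 1.

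## III. Stationary states of interacting polaritons

### A. Mean field solutions

Integrating out the environment in the Keldysh action and setting the quantum component to zero gives

$$
i\partial_t\varphi=(\epsilon_b+U|\varphi|^2)\varphi-i\int_{-\infty}^t dt'\int d\sigma(x)\,e^{-ix(t-t')}\varphi(t'),
$$

where $|\varphi|^2$ is the exciton number. A solution $\varphi\propto e^{i\lambda t}$ below the edge obeys

$$
[D(\lambda)+U|\varphi|^2]\,\varphi=0.\tag{6}
$$

Its one-particle profile is $\varphi u_\lambda$, so it contains

$$\mathcal N(\lambda)=-D(\lambda)D'(\lambda)/U$$

quanta. This function decreases strictly wherever it is positive. We write $\lambda_N^{\rm cl}$ for the positive solution of $\mathcal N(\lambda)=N$, and set $\lambda_N^{\rm cl}=0$ if there is none. For $\lambda>0$,

$$
\mathcal N(\lambda)\le N\iff\lambda\ge\lambda^{\rm cl}_N.\tag{7}
$$

### B. Exact equation of motion

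Let $E_N$ be the bottom of the spectrum of $H_N$, with $E_0=0$, and define

$$\lambda_N=E_{N-1}-E_N .$$

Appendix A shows that $\lambda_N\ge0$, and that $E_N$ is an isolated eigenvalue when $\lambda_N>0$. In that case the $N$-polariton state cannot decay. The lower polariton line joining it to the sector $N-1$ lies at the frequency $-\lambda_N$.

Take a normalized eigenvector $\Psi$ of $H_N$, with $N\ge1$ and energy $E$. Put

$$\eta=b\Psi,\qquad \xi(x)=c_x\Psi,\qquad X=H_{N-1}-E.$$

Singling out one particle identifies $\sqrt N\,\Psi$ with the pair $(\eta,\xi)$, and gives $H_N=H_{N-1}\otimes1+1\otimes h+Un\otimes P$. The eigenvalue equation becomes

$$
(X+\epsilon_b+Un)\,\eta=\int\xi\,d\sigma,\qquad (X+x)\,\xi(x)=\eta.\tag{8}
$$

The second relation is the pull-through formula, a known tool for excluding eigenstates in field theory [13].

Let $\nu$ be the spectral measure of $X$ in $\eta$. It is the emission spectrum of the exciton, with $\lambda$ standing for the frequency $-\lambda$. We consider two cases.

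1. Suppose $\Psi$ is a ground state with $\lambda_N>0$. Then $X\ge\lambda_N$, so $\nu$ is supported in $[\ell,\infty)$ with $\ell=\lambda_N$.

2. Suppose $\Psi$ is any eigenvector and (A) holds. Equation (8) implies
$$\int d\nu(\lambda)\int\frac{d\sigma(x)}{(x+\lambda)^2}\le\int\|\xi\|^2d\sigma\le N.$$
The inner integral diverges for every $\lambda<0$. Hence $\nu$ is supported in $[\ell,\infty)$ with $\ell=0$.

In both cases $\xi(x)=(X+x)^{-1}\eta$ for $\sigma$-almost every $x$. In the second case this uses that $X$ has only countably many eigenvalues and that $\sigma$ has no atoms. Substituting into Eq. (8) gives

$$
\big[D(H_{N-1}-E)+Un\big]\,b\Psi=0,\tag{9}
$$

which is the exact counterpart of Eq. (6).

Write $\bar n=\langle n\rangle$ in the state $\Psi$. The norm of $\eta$, the norm of $(\eta,\xi)$ and the scalar product of Eq. (9) with $\eta$ give three sum rules:

$$
\int d\nu=\bar n,\qquad\int D'\,d\nu=N,\qquad\int D\,d\nu=-U\langle n(n-1)\rangle\le-U\bar n(\bar n-1).\tag{10}
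$$

In particular $\bar n>0$. On the support of $\nu$ we have $D\ge D(\ell)$ and $D'\le D'(\ell)$. Therefore

$$
D(\ell)\le0,\qquad \bar n\le1-\frac{D(\ell)}U,\qquad N\le\Big(1-\frac{D(\ell)}U\Big)D'(\ell).\tag{11}
$$

### C. Fluctuations of the lower polariton line

Equation (11) bounds $\lambda_N$ from one side. For the other side, we show that for every $N\ge1$

$$
U(N-1)\ \ge\ -D(\lambda_N)\,D'(\lambda_N+U).\tag{12}
$$

Suppose first that $N=1$ or $\lambda_{N-1}>0$. Let $\Phi$ be a ground state of $H_{N-1}$, and let $\bar n$ now denote its exciton number.

By Appendix A, trial states for $E_N$ need not be symmetric. Using $\Phi\otimes u_\lambda$ and Eq. (4), we find

$$
-\lambda_N\le-\lambda+\frac{D(\lambda)+U\bar n}{D'(\lambda)}.
$$

Letting $\lambda$ decrease to $\lambda_N$ gives

$$
U\bar n\ge-D(\lambda_N).\tag{13}
$$

For $N=1$ we have $\bar n=0$, and Eq. (12) follows.

For $N\ge2$, apply Eq. (10) to $\Phi$ and put $\lambda_*=\lambda_N+U$. By Eq. (13) and $D'\ge1$,

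$$
\frac1{\bar n}\int D\,d\nu\le U-U\bar n\le U+D(\lambda_N)\le D(\lambda_*).\tag{14}
$$

Next, regard $D'$ as a function of $D$. Its slope is $D''/D'=(\log D')'$, which is negative and increasing. The function is therefore convex and lies above its tangent:

$$
D'(\lambda)\ge D'(\lambda_*)+\frac{D''(\lambda_*)}{D'(\lambda_*)}\,\big[D(\lambda)-D(\lambda_*)\big].
$$

Integrate this against $\nu$. By Eq. (14) the last term contributes a non-negative amount, so $N-1\ge\bar nD'(\lambda_*)$. Together with Eq. (13), this proves Eq. (12).

It remains to treat $\lambda_{N-1}=0$. Let $N_0<N$ be the first index with $\lambda_{N_0}=0$. The case just proved gives $U(N_0-1)\ge\Delta D'(U)$. The right side of Eq. (12) never exceeds $\max(\Delta,0)\,D'(U)$, so Eq. (12) holds again.

We can now compare with the saddle point. Equation (12) gives $\mathcal N(\lambda_N+U)\le N-1$, so $\lambda_N+U\ge\lambda_N^{\rm cl}$ by Eq. (7). If $\lambda_N>U$, then $-D(\lambda_N-U)\ge U-D(\lambda_N)$ and $D'(\lambda_N-U)>D'(\lambda_N)$. Equation (11) then gives $\mathcal N(\lambda_N-U)>N$, so $\lambda_N-U<\lambda_N^{\rm cl}$. We have obtained:

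**Result 1 (blueshift).** *For every environment, every $U>0$ and every $N\ge1$,*

$$
|\lambda_N-\lambda_N^{\rm cl}|\le U.\tag{15}
$$

Setting $\lambda_N=0$ in Eq. (12), and using Eq. (11) in both cases of Sec. III B, we also obtain:

**Result 2 (stability criterion).** *For $\Delta>0$, define*

$$
N_-=1+\frac\Delta U\,D'(U),\qquad N_+=\Big(1+\frac\Delta U\Big)D'(0).\tag{16}
$$

*Then $\lambda_N>0$ for $N<N_-$, and $\lambda_N=0$ for $N>N_+$.*

*Under (A), every eigenvector of $H_N$, isolated or embedded, satisfies $\bar n\le1+\Delta/U$ and $N\le N_+$. If instead $\Delta<0$ and (A) holds, the vacuum is the only eigenvector of $H$.*

Since $D'(0)-D'(U)\le U|D''(0)|$, the range left undecided satisfies

$$
N_+-N_-\le\int\frac{d\sigma}{x^2}+2\Delta\int\frac{d\sigma}{x^3}.\tag{17}
$$

The right side does not depend on $U$, whereas $N_\pm$ grow as $1/U$.

### D. Uniqueness and long times

Equation (8) also limits the depletion of the condensate in an arbitrary eigenvector. Appendix B uses this to prove:

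**Result 3 (uniqueness).** *Assume (A), $\Delta>0$ and $D'(0)<\infty$. If*

$$
N\le N_1=\frac{\Delta}{U\,\big(1+\sqrt{6D'(0)}\big)},\tag{18}
$$

*then $H_N$ has exactly one eigenvector up to a scalar, namely its ground state.*

Long-time averages are determined by the eigenvectors. Appendix C makes this precise and gives:

**Result 4 (dynamics).** *Assume (A), and take any initial state with a finite mean number of quanta. If $\Delta>0$, then*

$$
\limsup_{T\to\infty}\frac1T\int_0^T\langle n\rangle_t\,dt\le1+\frac\Delta U.\tag{19}
$$

*If $\Delta<0$, this average tends to zero. Under the hypotheses of Result 3, an initial state with at most $N_1$ quanta satisfies*

$$\lim_{T\to\infty}\frac1T\int_0^Te^{i\omega t}\langle n\rangle_t\,dt=0\qquad\text{for every }\omega\ne0.$$

## IV. Discussion

The sign of $\Delta$ decides whether the linear system has an undamped lower polariton. By Eq. (5), for $\epsilon_a>S_{aa}(0)$,

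$$
\Delta=\frac{|g-S_{ab}(0)|^2}{\epsilon_a-S_{aa}(0)}-\epsilon_b+S_{bb}(0).
$$

Correlated decay enters by shifting the Rabi coupling.

When the baths extend far below both polaritons, $\Delta<0$. This is the regime in which all linear modes are damped, as in Ref. [3]. Results 2 and 4 extend that stability statement to the quantum system with memory and any repulsion: no population is trapped.

For $\Delta>0$ the outcome depends on the population. If $D'(0)<\infty$, both $N_-$ and $N_+$ behave as $\Delta D'(0)/U$ for small $U$. The critical numbers for ground states and for arbitrary eigenstates thus agree asymptotically. This is the analog, in the present model, of the conjecture in Ref. [12]. For an edge $d\sigma/dx\sim x^s$ with $s>2$, Eq. (17) shows that they agree up to a constant.

For weak baths with $s>1$ and $\epsilon_a>0$, the critical number is approximately

$$
N_c\simeq\frac1U\Big(\frac{g^2}{\epsilon_a}-\epsilon_b\Big)\Big(1+\frac{g^2}{\epsilon_a^2}\Big).
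$$

When the bare exciton lies in the continuum, $\epsilon_b>0$, this acts as a strong-coupling criterion that depends on $N$. A single polariton needs $g^2>\epsilon_a\epsilon_b$, and a larger population needs a larger coupling.

If the dressed photon lies below the baths, $\sigma$ has an atom at the edge. If the continuum starts with a step, as in two dimensions, $s=0$. In both cases $\Delta=\infty$, and the lower polariton is stable for every $N$.

The constants cannot be lowered in general. Fix $\epsilon_b<0$, take $D'(0)<\infty$, and scale $\sigma$ to zero. Then $N_-$ and $N_+$ both tend to $1+|\epsilon_b|/U$. For $UN<|\epsilon_b|$ we also have $\lambda_N\to|\epsilon_b|-U(N-1)$ and $\lambda^{\rm cl}_N\to|\epsilon_b|-UN$, which saturates Eq. (15).

The upper bound extends to interacting modes of all wavevectors. Take $M$ exciton sites with on-site repulsion $U$ and a translation-invariant linear environment. Suppose that each wavevector $k$ satisfies (A) above its own edge. The argument of Sec. III B then applies to each $b_k\Psi$. With $\bar n$ the total exciton number, summing over $k$ gives

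$$
\sum_k\int D_k'\,d\nu_k=N,\qquad \sum_k\int D_k\,d\nu_k=-U\sum_i\langle n_i(n_i-1)\rangle\le-U\bar n\Big(\frac{\bar n}M-1\Big).
$$

Hence, when $\max_k\Delta_k>0$, every stationary state obeys the density bound

$$\frac NM\le\Big(1+\frac{\max_k\Delta_k}U\Big)\max_kD_k'(0).$$

Several questions remain open. For $N_1<N\le N_+$ we have not excluded further eigenstates. For $0<s\le1$ we have $N_+=\infty$, so our results bound the exciton number but not the number of quanta held in the surrounding baths. Result 4 concerns time averages only. Continuous pumping, saturation of the Rabi coupling and losses below the edge are not included.

## V. Conclusion

We have extended the stability analysis of polaritons with correlated decay from the linear, Markovian problem to the interacting quantum problem with memory. The saddle point gives the lower polariton line to within one unit of $U$, uniformly in the population and in the baths. The linear Green function at the edge fixes how many polaritons can be stable, up to an additive constant when the edge is smooth. If the baths absorb at all frequencies above the edge, no stationary state exists beyond that number, and the time-averaged exciton population left by any pulse is at most $1+\Delta/U$.

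## Appendix A: Ground states

*Symmetry of trial states.* We use a standard argument [14]. View a trial state $\Phi$ as a function of $N$ variables, each equal to $e$ or to a frequency $x$. Replace it by

$$\tilde\Phi=\Big(\frac1{N!}\sum_\pi|\Phi\circ\pi|^2\Big)^{1/2},$$

where $\pi$ runs over permutations. The norm and the diagonal part of the energy are unchanged. The hopping terms in Eq. (2) are negative, so by the Cauchy–Schwarz inequality their contribution does not increase. Thus $E_N$ is also the infimum over states with no symmetry.

*Sign of $\lambda_N$.* Take a product of any $(N-1)$-particle state with a normalized vector $(0,u)$, where $u$ is supported in $[0,\delta]$. The last particle adds at most $\delta$ to the energy. Hence $E_N\le E_{N-1}$.

*Discreteness below $E_{N-1}$.* Let $E<E_{N-1}$, so that $X\ge\ell$ for some $\ell>0$. Let $\Psi_j$ be unit vectors with $(H_N-E)\Psi_j\to0$. The second relation in Eq. (8) then holds up to a vanishing error, so

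$$\xi_j=(X+x)^{-1}\eta_j+o(1).$$

The family $\{u_\lambda:\lambda\ge\ell\}$ is precompact, because $u_\lambda$ is continuous and tends to $e$ at infinity. Given $\delta>0$, choose a finite-rank projector $\Pi$ with $\|(1-\Pi)u_\lambda\|\le\delta$ on this family. Then

$$
N\,\|(1\otimes(1-\Pi))\Psi_j\|^2=\int\|(1-\Pi)u_\lambda\|^2d\nu_j+o(1)\le N\delta^2+o(1).
$$

By symmetry, $\|\Psi_j-\Pi^{\otimes N}\Psi_j\|\le N\delta+o(1)$. For $\delta<1/N$ this prevents $\Psi_j$ from tending weakly to zero. By Weyl's criterion, $H_N$ has no essential spectrum below $E_{N-1}$.

## Appendix B: Proof of Result 3

A ground state exists because $N\le N_1<N_-$. We show that every eigenvector has more than half of its weight on one fixed product state.

*The reference mode.* Put $K=N-1$. Since $\mathcal N(0)=\Delta D'(0)/U>K$, the number $\ell=\lambda_K^{\rm cl}$ is positive. Define

$$
Z=\frac1{D'(\ell)},\qquad m=KZ=-\frac{D(\ell)}U,\qquad \phi=\sqrt Z\,u_\ell,\qquad\tilde h=h+UmP.
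$$

By Eq. (4), $\tilde h\phi=-\ell\phi$. The form of $\tilde h$ is non-negative on $e^\perp$, which has codimension one. By the min–max principle, $\tilde h\ge0$ on $\phi^\perp$.

The operator $\tilde h$ has no kernel. A zero mode would have $u=u_0/x$ and $(Um-\Delta)u_0=0$, whereas $Um<\Delta$.

Let $p=|\phi\rangle\langle\phi|$ and $q=1-p$. For $0<\lambda<\ell$, Eq. (4) gives $(\tilde h+\lambda)^{-1}e=u_\lambda/(D(\lambda)+Um)$. Letting $\lambda\to0$,

$$
C:=\|\tilde h^{-1}qe\|^2\le\frac{D'(0)}{(\Delta-Um)^2}.\tag{B1}
$$

*Depletion of an eigenvector.* Let $\Psi$ be any normalized eigenvector of $H_N$. Let $N_\perp$ count the particles outside $\phi$, and put $y=\langle\Psi,N_\perp\Psi\rangle$. With $\Theta=\sqrt N\,\Psi$, Eq. (8) can be written as

$$
(X\otimes1+1\otimes\tilde h)\,\Theta=-U\,(n-m)\eta\otimes e.
$$

By Sec. III B, $\Theta$ lies in the spectral subspace $X\ge0$. Apply $1\otimes q$. The operators $X$ and $\tilde h$ commute and are then both non-negative, so

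$$
y=\|(1\otimes q)\Theta\|^2\le CU^2\,\|(n-m)\eta\|^2.\tag{B2}
$$

*Fluctuations of $n$.* On $K$ particles, $n-m$ is the second quantization of

$$P-Z=qPp+pPq+q(P-Z)q.$$

The first two terms move one particle between $\phi$ and one orthogonal mode, with amplitude $\sqrt{Z(1-Z)}\le\frac12$. The third has norm at most 1 and acts on $\phi^\perp$.

For a $K$-particle vector $\chi$, put $\alpha^2=\langle\chi,(N_\perp+1)\chi\rangle$ and $\beta^2=\langle\chi,N_\perp\chi\rangle$. Applied to $\chi$, the three second-quantized terms have norms at most $\frac12\sqrt K\alpha$, $\frac12\sqrt K\beta$ and $\sqrt K\beta$. Hence

$$
\|(n-m)\chi\|^2\le K\big(\tfrac12\alpha+\tfrac32\beta\big)^2\le K(\alpha^2+3\beta^2)=K\langle\chi,(4N_\perp+1)\chi\rangle.\tag{B3}
$$

Now take $\chi=\eta$. We have $\|\eta\|^2\le N$. If $d_j$ annihilate an orthonormal basis of $\phi^\perp$, we also have

$$\langle\eta,N_\perp\eta\rangle=\sum_j\|b\,d_j\Psi\|^2\le Ky.$$

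*Conclusion.* Equations (B2) and (B3) give

$$y\le\kappa\,(4y+1),\qquad \kappa=CU^2N(N-1).$$

Condition (18) implies $\Delta-Um>UN\sqrt{6D'(0)}$, so $\kappa<1/6$ by Eq. (B1). Therefore $y<1/2$, and

$$|\langle\phi^{\otimes N},\Psi\rangle|^2\ge1-y>\tfrac12.$$

By Bessel's inequality, two orthonormal eigenvectors cannot both satisfy this.

## Appendix C: Proof of Result 4

The observable $n$ conserves the number of quanta and is bounded by it. By Fatou's lemma it suffices to consider an initial state with $N$ quanta.

We work on the Fock space truncated at $N$. Let $\mathcal A$ consist of the sums, over $k\le N$, of second quantizations of compact $k$-body operators. This space is norm closed and contains $n$. It also separates number-conserving trace-class operators, since these are determined by their reduced density matrices.

We use Lewin's compactness lemma [15]: every sequence of states on a truncated Fock space has a subsequence whose reduced density matrices converge, weakly-$*$ in the trace class, to those of a state. Expectation values of elements of $\mathcal A$ converge along such a subsequence.

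The free evolution preserves $\mathcal A$ and acts on it norm continuously. Commuting the interaction with a compact $k$-body term $Q$ produces a compact $k$-body term and a $(k+1)$-body term. The latter is proportional to the symmetrization of $[\sum_{i\le k}P_i,Q]\otimes P$, which is compact because $P$ has rank one. The interaction is bounded on the truncated space, so the Dyson series converges in norm. Hence the full evolution $A\mapsto A(s)=e^{iHs}Ae^{-iHs}$ preserves $\mathcal A$.

Let $\rho(t)$ be the evolving state and define

$$\rho_T=\frac1T\int_0^Te^{i\omega t}\rho(t)\,dt.$$

This is a linear combination of four states with bounded coefficients. Every sequence $T\to\infty$ therefore has a subsequence along which $\mathrm{tr}\,\rho_TA\to\mathrm{tr}\,\rho A$ for all $A\in\mathcal A$. The limit $\rho$ is a number-conserving trace-class operator, and it is a state if $\omega=0$.

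Since $\mathrm{tr}\,\rho_TA(s)=e^{-i\omega s}\,\mathrm{tr}\,\rho_TA+O(|s|/T)$, the limit satisfies

$$
e^{-iHs}\rho\,e^{iHs}=e^{-i\omega s}\rho .
$$

The compact operator $\rho^\dagger\rho$ thus commutes with $H$, so $(\ker\rho)^\perp$ is spanned by eigenvectors of $H$. Moreover, $\rho$ sends an eigenvector of energy $E$ to zero or to an eigenvector of energy $E+\omega$ in the same sector.

For $\omega=0$, the state $\rho$ is a mixture of eigenvectors. Result 2 then gives Eq. (19) and the statement for $\Delta<0$. For $\omega\ne0$ and $N\le N_1$, each sector has a single eigenvalue by Result 3, so $\rho=0$. As the sequence was arbitrary, Result 4 follows.
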